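\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\sqrt{-1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scFbar}{\overline{\scF}}
\newcommand{\Hqd}{H_{\bq,\bd}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hypergeometric groups and Bezoutians]
{Hypergeometric groups and Bezoutians for
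weighted Calabi-Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanab\'e and Ueda determined the monodromy group
of the reducible hypergeometric equation
attached to a weighted Calabi-Yau complete intersection $Y$,
and proved that its quadratic invariants are the multiples
of a Gram matrix of the Euler form of $Y$.
We give a short proof of both results.
The monodromy is read off from the branches of a single integral,
and both the invariant and the Gram matrix are identified with
the Bezoutian of the numerator and the denominator
of the Hilbert series of $Y$.
\end{abstract}

\maketitle

\section{Introduction} \label{sc:introduction}

Fix positive integer weights $\bq = (q_0, \dots, q_N)$
and degrees $\bd = (d_1, \dots, d_r)$ with the same sum $Q$,
and put
\begin{align*}
 A(x) &= \prod_{k=1}^r (1 - x^{d_k}) = \sum_{k=0}^Q A_k x^k, &
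 B(x) &= \prod_{\nu=0}^N (1 - x^{q_\nu}) = \sum_{k=0}^Q B_k x^k.
\end{align*}
We regard $\bP = \bP(q_0, \dots, q_N)$ as a smooth stack,
so that the line bundles $\scO_\bP, \dots, \scO_\bP(Q-1)$
form a full exceptional collection in $D^b \coh \bP$ \cite{AKO}.
The dual collection $(\scF_i)_{i=1}^Q$ satisfies
\begin{equation} \label{eq:dual}
 \chi(\scO_\bP(Q-i), \scF_j) = \delta_{ij},
 \qquad 1 \le i, j \le Q,
\end{equation}
for the Euler form
$\chi(\scE, \scF) = \sum_k (-1)^k \dim \Ext^k(\scE, \scF)$.
Given a complete intersection $Y \subset \bP$
of degree $\bd$ and dimension $n = N - r \ge 0$,
we write $\scFbar_i$ for the derived restriction of $\scF_i$ to $Y$.
For smooth $Y$, these objects are the split-generator
of $D^b \coh Y$ studied by Tanab\'e and Ueda \cite{TU}.

The differential equation for the twisted $I$-function
of $(\bP, Y)$ is
\begin{equation} \label{eq:hge}
 \left[ P(\theta) - t R(\theta) \right] I = 0,
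 \qquad \theta = t \frac{d}{dt},
\end{equation}
where
\begin{align*}
 P(s) &= \prod_{\nu=0}^N \prod_{a=0}^{q_\nu-1} (q_\nu s - a), &
 R(s) &= \prod_{k=1}^r \prod_{b=1}^{d_k} (d_k s + b).
\end{align*}
It is a Fuchsian equation of order $Q$ with singular points
$0$, $\lambda = \prod_\nu q_\nu^{q_\nu} / \prod_k d_k^{d_k}$
and $\infty$.
The {\em companion matrix} of a polynomial
$T^Q + C_1 T^{Q-1} + \dots + C_Q$ is
$$
 \begin{pmatrix}
  0 & \cdots & 0 & -C_Q \\
  1 & \cdots & 0 & -C_{Q-1} \\
  \vdots & \ddots & \vdots & \vdots \\
  0 & \cdots & 1 & -C_1
 \end{pmatrix}.
$$
Let $h_\infty$ and $h_0^{-1}$ be the companion matrices of
\begin{equation} \label{eq:charpoly}
 \prod_{k=1}^r (T^{d_k} - 1) = \sum_{k=0}^Q A_k T^{Q-k}
 \quad \text{and} \quad
 \prod_{\nu=0}^N (T^{q_\nu} - 1) = \sum_{k=0}^Q B_k T^{Q-k}
\end{equation}
respectively.
They generate the {\em hypergeometric group}
$\Hqd \subset GL(Q, \bZ)$.
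Our aim is a simple proof of the two main results of \cite{TU}.

\begin{theorem}[{\cite[Theorem 1.1]{TU}}] \label{th:monodromy}
For all $\bq$ and $\bd$ with the same sum,
equation \eqref{eq:hge} has a basis of solutions
in which the monodromies around $0$ and $\infty$
are $h_0$ and $h_\infty$.
In particular, its monodromy group is conjugate to $\Hqd$.
\end{theorem}

A complex $Q \times Q$ matrix $X$ is called an {\em invariant}
of $\Hqd$ if $h X h^T = X$ for all $h \in \Hqd$.

\begin{theorem}[{\cite[Theorem 1.2]{TU}}] \label{th:invariant}
For $Y$ as above,
the invariants of $\Hqd$ form a one-dimensional space,
and the Gram matrix
$\bigl( \chi(\scFbar_i, \scFbar_j) \bigr)_{i,j=1}^Q$
is a basis of it.
\end{theorem}

Our proof does not need $Y$ to be smooth,
and it gives the Gram matrix in closed form:
$\chi(\scFbar_i, \scFbar_j)$ is the coefficient of $x^{Q-i} y^{Q-j}$
in the {\em Bezoutian}
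\begin{equation} \label{eq:bezoutian}
 \Delta(x, y) = \frac{B(x) A(y) + (-1)^n A(x) B(y)}{1 - x y}.
\end{equation}

For irreducible hypergeometric equations,
the companion form of the monodromy is due to Levelt
\cite{Levelt}, \cite[Theorem 3.5]{BH}.
Equation \eqref{eq:hge} is outside the scope of that result,
since the polynomials \eqref{eq:charpoly} share the root $1$.
The proof in \cite{TU} constructs a Frobenius basis at $0$,
analyzes the solutions at $\lambda$
with the help of a vanishing cycle on the mirror,
and obtains a cyclic vector from the connection matrix
by two explicit triangularizations.
We avoid these steps by writing the cyclic vector down
as a Mellin-Barnes integral.
The integrand is classical,
and its residues appear in \cite[Section 2]{TU}.
The use of the branches of such an integral as a global basis,
and of the Fourier transform to see their independence,
follows Beukers \cite{Beukers}.
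Closely related bases are used by Golyshev and Mellit \cite{GM}
and by Molag \cite{Molag}.
Both papers assume irreducibility,
and the latter invokes Levelt's theorem for the monodromy at infinity.
Our observation is that irreducibility can be dropped for
\eqref{eq:hge}: all that matters is that a vertical line separates
the roots of $P$ from those of $R$.

Theorem \ref{th:invariant} has its origin in the comparison
of monodromy with derived autoequivalences,
proposed by Kontsevich and carried out
by Horja \cite{Horja} and Golyshev \cite{Golyshev}.
In \cite{TU}, the dimension of the space of invariants is bounded
by a calculation of matrix entries for each parity of $n$.
The Gram matrix is then shown to be invariant
by realizing generators of $\Hqd$
through a line bundle and a spherical twist.
Here existence and uniqueness come together
from one comparison of coefficients,
and the only geometric input is the Euler characteristic
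of line bundles.
For coprime polynomials,
the description of the invariant form as a Bezoutian,
and the congruence of the Bezoutian with a Toeplitz matrix,
are explained by Jouve and Rodriguez-Villegas \cite[Section 3]{JRV}.
The translation of matrix equations into identities
in two variables is a standard device in linear algebra;
see e.g.~\cite{Fuhrmann, Ptak}.

Section \ref{sc:monodromy} contains the proof
of Theorem \ref{th:monodromy}.
In Section \ref{sc:invariants}
we show that $\Delta$ spans the invariants of $\Hqd$,
and in Section \ref{sc:euler}
we identify $\Delta$ with the Gram matrix.

\section{Monodromy of a Mellin-Barnes integral} \label{sc:monodromy}

This section establishes Theorem \ref{th:monodromy}.
Besides the injectivity of the Fourier transform on $L^1(\bR)$,
we use two textbook facts:
\begin{itemize}
 \item
(Stirling \cite[\S 13.6]{WW})
One has
$|\Gamma(\sigma + \I \tau)|
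 = O(|\tau|^{\sigma - 1/2} e^{-\pi |\tau| / 2})$
as $\tau \to \pm \infty$, uniformly for bounded real $\sigma$.
 \item
(Fuchs \cite[Chapters XV, XVI]{Ince})
The monodromy around a regular singular point
with local exponents $\rho_1, \dots, \rho_Q$
has characteristic polynomial $\prod_j (T - e^{2 \pi \I \rho_j})$.
\end{itemize}

The function
$$
 g(s) = e^{-\pi \I Q s}
  \prod_{\nu=0}^N \Gamma(-q_\nu s) \prod_{k=1}^r \Gamma(1 + d_k s)
$$
has neither zeros nor poles in $-1/Q < \Re s < 0$.
Put $c = -1/(2Q)$ and
$$
 u(\xi) = \int_{\Re s = c} g(s) e^{s \xi} \, ds.
$$

\begin{lemma} \label{lm:solution}
The function $u$ is holomorphic on the strip $0 < \Im \xi < 2 \pi Q$,
where it solves \eqref{eq:hge} with $t = e^\xi$ and $\theta = d/d\xi$.
\end{lemma}

\begin{proof}
Write $\tau = \Im s$.
Since $\sum q_\nu + \sum d_k = 2Q$, Stirling's estimate gives
$$
 |g(s) e^{s \xi}|
  = O \left( |\tau|^C e^{-\pi Q |\tau| + (\pi Q - \Im \xi) \tau} \right),
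 \qquad \tau \to \pm \infty,
$$
for some $C$, uniformly for bounded $\Re s$ and bounded $\xi$.
The right hand side decays exponentially
when $|\pi Q - \Im \xi| < \pi Q$.
Hence $u$ is holomorphic on the strip
and may be differentiated under the integral sign.

From $\Gamma(z+1) = z \Gamma(z)$ we get
\begin{align*}
 P(s) g(s)
  &= e^{-\pi \I Q (s-1)}
     \prod_{\nu=0}^N \Gamma(q_\nu (1 - s))
     \prod_{k=1}^r \Gamma(1 + d_k s) \\
  &= R(s-1) g(s-1).
\end{align*}
The middle expression is holomorphic in $-1/Q < \Re s < 1$.
By the estimate above,
we may therefore move the contour one unit to the right:
\begin{align*}
 P(\theta) u
  &= \int_{\Re s = c} P(s) g(s) e^{s \xi} \, ds \\
  &= \int_{\Re s = c+1} R(s-1) g(s-1) e^{s \xi} \, ds
  = e^\xi R(\theta) u. \qedhere
\end{align*}
\end{proof}

On the simply connected domain $D = \bC \setminus [0, \infty)$,
choose the logarithm with $0 < \Im \log t < 2 \pi$.
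Lemma \ref{lm:solution} provides $Q$ solutions
$$
 I_j(t) = u \bigl( \log t + 2 \pi \I (Q - j) \bigr),
 \qquad j = 1, \dots, Q,
$$
of \eqref{eq:hge} on $D$.

\begin{lemma} \label{lm:basis}
The solutions $I_1, \dots, I_Q$ are linearly independent,
and hence form a basis.
\end{lemma}

\begin{proof}
Suppose that $\sum_j \kappa_j I_j = 0$,
and put $f(T) = \sum_j \kappa_j T^{Q-j}$.
Evaluating at $t = -e^w$ and writing $s = c + \I \tau$, we find
$$
 \int_{-\infty}^\infty
  g(s) e^{\pi \I s} f(e^{2 \pi \I s}) \, e^{\I \tau w} \, d\tau = 0
 \qquad \text{for all } w \in \bR.
$$
Thus the continuous integrable function
$g(s) e^{\pi \I s} f(e^{2 \pi \I s})$ of $\tau$
has zero Fourier transform, and so vanishes.
As $g(s) \ne 0$, the polynomial $f$ has infinitely many roots.
Hence all $\kappa_j$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:monodromy}]
Consider a loop in $\bC \setminus \{0, \lambda\}$ based at $-1$
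which meets the positive real axis exactly once,
passing from the upper half plane to the lower one.
Along this loop, $\Im \log t$ goes from $\pi$ to $-\pi$
and stays in $(-2\pi, 2\pi)$.
For $j < Q$, the point $\log t + 2 \pi \I (Q-j)$
therefore stays in the strip of Lemma \ref{lm:solution},
so that $I_j$ is continued to $I_{j+1}$,
wherever the crossing takes place.
The monodromy matrix of the loop,
whose $j$-th column expresses the continuation of $I_j$,
is thus the companion matrix of its characteristic polynomial.

A crossing in $(0, \lambda)$ gives the negative loop around $0$,
and a crossing in $(\lambda, \infty)$ gives
the positive loop around $\infty$.
These two loops generate the fundamental group.
The local exponents are
$a / q_\nu$ with $0 \le a < q_\nu$ at $0$, and
$b / d_k$ with $1 \le b \le d_k$ at $\infty$.
The two characteristic polynomials are therefore
$\prod_\nu (T^{q_\nu} - 1)$ and $\prod_k (T^{d_k} - 1)$,
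and the two matrices are $h_0^{-1}$ and $h_\infty$.
\end{proof}

\section{Invariants of two companion matrices} \label{sc:invariants}

From now on $n = N - r \ge 0$, as in Theorem \ref{th:invariant}.
We identify the $i$-th coordinate vector of $\bC^Q$ with $x^{Q-i}$,
and accordingly a $Q \times Q$ matrix $X$ with the polynomial
$$
 X(x, y) = \sum_{i,j=1}^Q X_{ij} x^{Q-i} y^{Q-j}
$$
of degree less than $Q$ in each variable.
The goal of this section is the following:

\begin{proposition} \label{prop:invariants}
The Bezoutian $\Delta$ is a non-zero polynomial
of degree less than $Q$ in each variable,
and the invariants of $\Hqd$ are exactly its scalar multiples.
\end{proposition}

\begin{proof}
The matrix $h_\infty$ sends $x^m$ to $x^{m-1}$ for $0 < m < Q$,
and $1$ to $(1 - A(x))/x$.
So $h_\infty^{-1}$ is multiplication by $x$ on $\bC[x]/(A)$,
and likewise $h_0$ is multiplication by $x$ on $\bC[x]/(B)$.
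Since $X \mapsto h X h^T$ is the operator $h \otimes h$,
a matrix $X$ is invariant if and only if
$$
 Z(x, y) = (1 - x y) X(x, y)
$$
has zero image both in $\bC[x]/(A) \otimes \bC[y]/(A)$
and in $\bC[x]/(B) \otimes \bC[y]/(B)$.

The polynomials $A$ and $B$ are linearly independent,
because they vanish at $1$ to the different orders $r$ and $N+1$.
Extend $f_0 = A$, $f_1 = B$ to a basis $f_0, \dots, f_Q$
of the polynomials of degree at most $Q$, and expand
$Z = \sum_{k,l} z_{kl} f_k(x) f_l(y)$.
The $f_k$ with $k \ne 0$ form a basis of $\bC[x]/(A)$,
so the first condition says that $z_{kl} = 0$ unless $0 \in \{k, l\}$.
Similarly, the second says that $z_{kl} = 0$ unless $1 \in \{k, l\}$.
Hence $X$ is invariant if and only if
\begin{equation} \label{eq:two-terms}
 (1 - x y) X(x, y) = z_{10} B(x) A(y) + z_{01} A(x) B(y)
\end{equation}
for some constants $z_{10}$ and $z_{01}$.

The right hand side of \eqref{eq:two-terms} is divisible by $1 - xy$
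if and only if it vanishes for $y = 1/x$.
In view of
\begin{equation} \label{eq:reciprocity}
 x^Q A(1/x) = (-1)^r A(x), \qquad
 x^Q B(1/x) = (-1)^{N+1} B(x),
\end{equation}
this happens precisely when $z_{01} = (-1)^n z_{10}$.
The quotient is then $z_{10} \Delta$,
and has degree less than $Q$ in each variable.
Finally, $\Delta \ne 0$ because $A$ and $B$ are linearly independent.
\end{proof}

\section{The Euler form of a weighted complete intersection}
\label{sc:euler}

Theorem \ref{th:invariant} follows
from Proposition \ref{prop:invariants} and the next statement,
to which this section is devoted:

\begin{proposition} \label{prop:gram}
One has
$\sum_{i,j=1}^Q \chi(\scFbar_i, \scFbar_j) x^{Q-i} y^{Q-j}
 = \Delta(x, y)$.
\end{proposition}

Write the Hilbert series of $\bP$ and $Y$ as
$$
 \frac{1}{B(x)} = \sum_m p_m x^m, \qquad
 \frac{A(x)}{B(x)} = \sum_m \eta_m x^m,
$$
with $p_m = \eta_m = 0$ for $m < 0$.
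The cohomology of $\scO_\bP(m)$ has dimension $p_m$ in degree $0$
and $p_{-m-Q}$ in degree $N$, and vanishes in other degrees
(see e.g.~\cite[Section 2]{AKO}). Thus
\begin{equation} \label{eq:chiP}
 \chi(\scO_\bP(m)) = p_m + (-1)^N p_{-m-Q},
 \qquad m \in \bZ.
\end{equation}

\begin{lemma} \label{lm:dual}
In the Grothendieck group of $\bP$, one has
$$
 [\scF_{Q-m}] = \sum_{l=0}^m B_{m-l} [\scO_\bP(l)],
 \qquad 0 \le m < Q.
$$
\end{lemma}

\begin{proof}
The classes $[\scO_\bP(k)]$ with $0 \le k < Q$ form a basis.
Its Gram matrix is $(p_{l-k})_{k,l}$ by \eqref{eq:chiP},
which is unitriangular,
so a class is determined by the values of $\chi(\scO_\bP(k), -)$ on it.
On the right hand side this value is $\sum_{l=0}^m B_{m-l} p_{l-k}$,
the coefficient of $x^{m-k}$ in $B(x) \cdot B(x)^{-1} = 1$.
It equals $\delta_{km}$, in agreement with \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gram}]
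The Koszul resolution of $\scO_Y$ gives
$\chi(\scO_Y(m)) = \sum_k A_k \chi(\scO_\bP(m-k))$.
Substituting \eqref{eq:chiP},
and using $A_k = (-1)^r A_{Q-k}$ from \eqref{eq:reciprocity},
we obtain
$$
 \chi(\scO_Y(m))
  = \sum_{k=0}^Q A_k \left( p_{m-k} + (-1)^N p_{-m-(Q-k)} \right)
  = \eta_m + (-1)^n \eta_{-m}
$$
for every $m \in \bZ$.
Since $\chi(\scO_Y(l), \scO_Y(m)) = \chi(\scO_Y(m-l))$,
this yields the identity of formal power series
$$
 \sum_{l, m \ge 0} \chi(\scO_Y(l), \scO_Y(m)) \, x^l y^m
  = \frac{1}{1 - x y}
    \left( \frac{A(y)}{B(y)} + (-1)^n \frac{A(x)}{B(x)} \right).
$$
Multiply both sides by $B(x) B(y)$.
The right hand side becomes $\Delta(x, y)$.
On the left, the coefficient of $x^l y^m$ for $0 \le l, m < Q$ becomes
$$
 \sum_{l'=0}^l \sum_{m'=0}^m
  B_{l-l'} B_{m-m'} \, \chi(\scO_Y(l'), \scO_Y(m')),
$$
which is $\chi(\scFbar_{Q-l}, \scFbar_{Q-m})$ by Lemma \ref{lm:dual}.
These are all the coefficients of $\Delta$,
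since its degree in each variable is less than $Q$.
\end{proof}

\begin{remark}
For a plane cubic,
one has $A(x) = 1 - x^3$, $B(x) = (1 - x)^3$ and
$\Delta = 3 (1 - x)(1 - y)(y - x)$.
The corresponding matrix
$$
 \begin{pmatrix}
  0 & -3 & 3 \\
  3 & 0 & -3 \\
  -3 & 3 & 0
 \end{pmatrix}
$$
is the Gram matrix of the restrictions of
$\scO(-1)[2]$, $\Omega^1(1)[1]$ and $\scO$ from $\bP^2$,
as the Riemann-Roch theorem on the curve confirms.
\end{remark}

\end{document}
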